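\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A Krein Space Approach to the Stationary Wigner Equation\\ with Inflow Boundary Conditions}
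\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional stationary Wigner equation on a slab with prescribed inflow. Its well-posedness without a cutoff or discretization of the velocity is a long-standing open problem. We view it as a Klein--Gordon equation between two light rays, for which the inflow conditions are Feynman boundary conditions. For bounded potentials that approach limits at $\pm\infty$ at a mild rate, we prove that the problem is well-posed in $L^2$ if and only if the two limits differ or the potential is constant. Thus every non-zero bias makes the problem well-posed, without smallness, smoothness or symmetry assumptions. At zero bias, generic inflow data admit no solution. We also prove that the standard discrete-velocity model converges to the solution at non-zero bias, and that its outflow converges for every bounded potential.
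\end{abstract}

\section{Introduction}

The Wigner equation is the quantum counterpart of the Liouville equation. Since the work of Frensley \cite{F1,F2} it has been a standard model of electron transport through small semiconductor structures, such as resonant tunneling diodes. One prescribes the distribution of the particles entering the device and looks for a stationary state. This boundary value problem is linear and has been solved numerically for almost forty years. Its well-posedness has nevertheless remained open, even in one dimension \cite{ALZ,BZ,LLS1,LLS2}.

We settle this question for a class of potentials which includes those used in device modeling. The answer depends on a single number, the bias between the two contacts.

\subsection{The inflow problem}

Let $I:=[0,\ell]$ and let $V\in L^\infty(\RR)$ be real. To a function $w(x,v)$ of position and velocity we associate its partial Fourier transform
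\[
\rho(x,\eta):=(2\pi)^{-1/2}\int w(x,v)\e^{\im v\eta}\dif v .
\]
Let $\Theta(x)$ be the operator on $L^2(\RR)$ that multiplies $\rho$ by $\im q(x,\eta)$, where
\[
q(x,\eta):=V(x+\tfrac\eta2)-V(x-\tfrac\eta2).
\]
It is bounded and anti-self-adjoint. The \emph{stationary Wigner equation} is
\begin{equation}\label{wigner}
v\partial_xw+\Theta(x)w=0,\qquad (x,v)\in I\times\RR .
\end{equation}
The \emph{inflow} $f=(f_0,f_1)$ and the \emph{outflow} $g=(g_0,g_1)$ of $w$ are the following functions of $v>0$:
\[
f_0(v):=w(0,v),\quad f_1(v):=w(\ell,-v),\qquad g_0(v):=w(0,-v),\quad g_1(v):=w(\ell,v).
\]
The \emph{inflow problem} asks for a solution $w\in L^2(I\times\RR)$ with a given $f$.

If $V$ is constant, then $w$ does not depend on $x$ and the problem is trivial. In general there are two difficulties. Half of the data is given at each end of $I$, and the generator $-v^{-1}\Theta(x)$ of the evolution in $x$ is singular at $v=0$.

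\subsection{Inflow conditions as Feynman boundary conditions}

In terms of $\rho$, equation \eqref{wigner} reads
\begin{equation}\label{KG}
\partial_x\partial_\eta\rho=q\rho .
\end{equation}
This is a Klein--Gordon equation in null coordinates. Its conserved charge is the indefinite form $\int v|w(x,v)|^2\dif v$. The inflow conditions fix the positive frequency part of $\rho$ on the light ray $x=0$ and its negative frequency part on the light ray $x=\ell$. These are the boundary conditions that define a Feynman propagator.

Derezi\'nski and Siemssen \cite{DS} showed that such conditions are well-posed for every pseudo-unitary evolution on a Krein space. Their reason is geometric: the sign of the charge forces the relevant subspaces to be complementary, however strong the interaction is. We use this idea to deal with the first difficulty.

Because of the second difficulty, no pseudo-unitary evolution is available. We replace its graph by a subspace of boundary data that coincides with its own charge-orthogonal complement. Complementarity then yields, for every bounded $V$, a unitary \emph{scattering operator} $\Sigma$ acting from inflows to outflows (Subsect.~\ref{sub:scat}).

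\subsection{The role of the bias}

Boundary data do not yet give a solution inside the slab. Suppose that $V$ approaches constants $V_\pm$ at $\pm\infty$, in the sense of Assumption~\ref{ass}. This covers every bounded potential that is constant in the two contacts. The number $\mu:=V_+-V_-$ is called the \emph{bias}. For large $|\eta|$ it acts in \eqref{KG} as a mass term. Our main results are the following.
\begin{itemize}
\item If $\mu\neq0$, then every $L^2$ inflow determines a unique $L^2$ solution, which depends continuously on it (Thm.~\ref{thm:main}).
\item If $\mu=0$ and $V$ is not constant, then solutions are unique, but exist only for inflows in a proper closed subspace. Its codimension is infinite if $V-V_+$ has compact support (Thm.~\ref{thm:zero}).
\end{itemize}

Let us explain the mechanism for $\mu>0$. The part of $w$ that is even in $v$ has a bounded evolution towards increasing $x$. The odd part has a bounded evolution towards decreasing $x$. The boundary conditions couple the two parts through a Hilbert transform. We show that the resulting operator is Fredholm of index zero, and the sign of the charge makes it injective.

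\subsection{Discrete velocities and other applications}

In computations the velocity is restricted to a grid $h(\mathbb{Z}+\frac12)$. We show that the outflow of this model converges to $\Sigma f$ as $h\to0$, for every bounded potential (Thm.~\ref{thm:outflow}). At non-zero bias the discrete solutions themselves converge in $L^2$. At zero bias their $L^2$ norms generically diverge (Thm.~\ref{thm:conv}). In Sect.~\ref{sec:app} we draw consequences for the time-dependent equation and for the Wigner--Poisson system.

We do not decide the $L^2$ solvability for potentials outside Assumption~\ref{ass}. Nor do we claim that the solutions come from positive density matrices. Physical objections to the inflow conditions are discussed in \cite{TGR}.

\subsection{Comparison with literature}

The time-dependent inflow problem is well-posed in $L^2$, since $\Theta$ is a bounded perturbation of free streaming \cite{MR}. This does not provide stationary solutions.

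Arnold, Lange and Zweifel \cite{ALZ} proved that the stationary problem with discrete velocities is uniquely solvable if $0$ is not on the grid, and found it overdetermined otherwise. The conservation of the indefinite form is already used in their work.

The decomposition into even and odd parts is due to Barletti and Zweifel \cite{BZ}, who worked with a cutoff near $v=0$. Li, Lu and Sun treated symmetric periodic potentials \cite{LLS1}. The closest result known to us is their later paper \cite{LLS2}. Without a cutoff, and for a class of regular potentials, it establishes well-posedness of the initial value problem for the even part and uniqueness for the odd part. That regular solutions obey a constraint at $v=0$ is also known, and is exploited numerically in \cite{LS}. As far as we know, the existence theorem, its dependence on the bias and the two convergence theorems are new.

The facts about Krein spaces that we need are classical \cite{B}. Their use as a solvability principle for in-out boundary conditions is taken from \cite[Sect.~4]{DS}. The convergence proofs follow the standard patterns of Mosco convergence and of the finite section method.

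\section{Preliminaries}

This section contains the facts that do not involve the potential. Scalar products $(\cdot|\cdot)$ are antilinear in the first argument. Norms without a subscript are $L^2$ norms. We set
\[
\cH:=L^2(\RR_+),\qquad \cK:=L^2(\RR_+,v\dif v),\qquad \cH_N:=L^2(]0,N[),\quad 0<N\le\infty .
\]
Extending functions by zero, we have $\cH_N\subset\cH\subset L^2(\RR)$. Multiplication by the characteristic function of $]0,N[$ is denoted by $\Pi_N$. The space $\cH_{\rm c}$ is the union of $\cH_N$ over finite $N$, and $\cD:=\cH_{\rm c}\cap H^1(\RR_+)$. No condition at $0$ is imposed in $\cD$, so $a\mapsto a'$ is a bijection from $\cD$ onto $\cH_{\rm c}$.

\subsection{Neutral subspaces of Krein spaces}

Let $\cZ^{(+)},\cZ^{(-)}$ be Hilbert spaces. Their direct sum, equipped with the form
\[
Q\bigl((f,g),(\tilde f,\tilde g)\bigr):=(f|\tilde f)-(g|\tilde g),
\]
is a \emph{Krein space}. We write $\cL^{\perp Q}$ for the $Q$-orthogonal complement of a subspace $\cL$. The following is the variant of the complementarity of \cite[Subsect.~4.4]{DS} in which one of the subspaces is neutral.

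\begin{proposition}\label{prop:krein}
If $\cL=\cL^{\perp Q}$, then $\cL$ is complementary to both $\cZ^{(+)}$ and $\cZ^{(-)}$. It is the graph of a unitary operator from $\cZ^{(+)}$ to $\cZ^{(-)}$.
\end{proposition}
\begin{proof}
The space $\cL$ is closed, and $\|f\|=\|g\|$ for $(f,g)\in\cL$. Hence both projections $\cL\to\cZ^{(\pm)}$ are injective and have closed range. A vector of $\cZ^{(\pm)}$ orthogonal to this range lies in $\cL^{\perp Q}=\cL$. It is therefore neutral, and so it vanishes.
\end{proof}

\subsection{Cosine and sine transforms}

Let $\sC$ and $\sS$ be the self-adjoint unitary operators on $\cH$ with the kernels $\sqrt{2/\pi}\cos v\eta$ and $\sqrt{2/\pi}\sin v\eta$. We have
\begin{equation}\label{deriv}
\sS a'=-v\,\sC a,\quad a\in H^1(\RR_+);\qquad \sC b'=v\,\sS b,\quad b\in C_{\rm c}^\infty(]0,\infty[).
\end{equation}
The operator $\sC$ is an isomorphism of $H^1(\RR_+)$ onto $L^2(\RR_+,(1+v^2)\dif v)$. In particular, $\sC\cD$ is dense in $\cH\cap\cK$.

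For $h>0$ we always set $N:=\pi/h$ and $v_j:=(j+\frac12)h$. A \emph{step function} is a function $u$ with a constant value $u_j$ on each interval $]jh,(j+1)h[$. For step functions on $\RR_+$ we have $\|u\|^2=h\sum|u_j|^2$ and $\|u\|_\cK^2=h\sum v_j|u_j|^2$. The formulas
\[
\sC_hu(\eta):=\sqrt{2/\pi}\,h\sum_{j\ge0}u_j\cos v_j\eta,\qquad
\sS_hu(\eta):=\sqrt{2/\pi}\,h\sum_{j\ge0}u_j\sin v_j\eta,\qquad 0<\eta<N,
\]
define unitary maps from the step functions in $\cH$ onto $\cH_N$. We extend them by zero to partial isometries on $\cH$. For $a\in\cH_N$, the step function $\sC_h^*a$ has the values $(\sC a)(v_j)$, and similarly for $\sS_h^*$.

\begin{proposition}\label{prop:disc}
The following statements hold, with all limits taken as $h\to0$.
\begin{enumerate}
\item $\sC_h,\sC_h^*\to\sC$ and $\sS_h,\sS_h^*\to\sS$ strongly on $\cH$.
\item If $a\in\cD$, then $\sC_h^*a\to\sC a$ in $\cK$.
\item Step functions satisfy $\|\sC\sC_hu\|_\cK\le\|u\|_\cK$. If step functions $u^h$ are bounded in $\cK$, then $\sC\sC_hu^h-u^h\to0$ weakly in $\cK$.
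\end{enumerate}
\end{proposition}
\begin{proof}
(1): For $a\in C_{\rm c}^\infty(]0,\infty[)$ and small $h$, the function $\sC_h^*a$ is the midpoint approximation of the Schwartz function $\sC a$. Hence $\sC_h^*\to\sC$ strongly and $\sC_h\to\sC$ weakly. Contractions that converge weakly to an isometry converge strongly. The same argument applies to $\sS$.

(2): For $a\in\cD\cap\cH_N$, formula \eqref{deriv} gives
\begin{equation}\label{star}
h\sum v_j^2|(\sC a)(v_j)|^2=\|\sS_h^*a'\|^2=\|a'\|^2=\|v\,\sC a\|^2 .
\end{equation}
Since $v\le2v_j$ on the $j$th interval, $v\,\sC_h^*a$ is bounded in $\cH$. Now use (1) and $\|u\|_\cK^2\le\|u\|\|vu\|$.

(3): If $u$ has finitely many non-zero steps, then $\sC_hu\in\cD\cap\cH_N$, because $\cos v_jN=0$. By \eqref{star}, $\sC\sC_h$ is isometric from $\ell^2$ with the weights $hv_j^2$ to $L^2(v^2\dif v)$. It is also isometric from $\ell^2$ with the weight $h$ to $\cH$. Interpolation gives the inequality.

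Let $\varphi\in C_{\rm c}^\infty(]0,\infty[)$, and let $\varphi_h$ be the step function with the values $\varphi(v_j)$. Then $\|\varphi_h-\varphi\|=O(h)$. By Poisson summation,
\[
\sC_h\varphi_h(\eta)=\sum_{k\in\mathbb{Z}}(-1)^k(\sC\varphi)(|\eta+2kN|),\qquad 0<\eta<N,
\]
so that $\|\sC_h\varphi_h-\sC\varphi\|=O(h)$. Therefore
\[
(\varphi\,|\,\sC\sC_hu^h-u^h)=O(h)\|u^h\|=O(h^{1/2})\|u^h\|_\cK .
\]
The functionals $(\varphi|\cdot)$ are dense in the dual of $\cK$.
\end{proof}

\subsection{Hilbert transforms}

Define the unitary operators $\Gamma=\Gamma_\infty:=\sS\sC$ on $\cH$ and $\Gamma_N:=\sS_h\sC_h^*$ on $\cH_N$. Let $H$ be the Hilbert transform on $L^2(\RR)$, with the principal value kernel $1/(\pi(\eta-\zeta))$.

\begin{proposition}\label{prop:hilbert}
We have $\Re(u|\Gamma_Nu)\ge0$ for $u\in\cH_N$. Let $0<N_k\le\infty$, and let $u_k\in\cH_{N_k}$ be a bounded sequence with $\Re(u_k|\Gamma_{N_k}u_k)\to0$. Then $\Gamma_{N_k}u_k-Hu_k\to0$ in $L^2(\RR)$.
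\end{proposition}
\begin{proof}
The kernel of $\Gamma_N$ is $\kappa_N(\eta-\zeta)+\kappa_N(\eta+\zeta)$, where
\[
\kappa_\infty(s)=\frac1{\pi s},\qquad \kappa_N(s)=\frac1{2N\sin(\pi s/2N)},\quad N<\infty .
\]
For finite $N$ this follows from the Abel sum $\sum_{j\ge0}\sin(j+\frac12)\theta=1/(2\sin\frac\theta2)$. Dilations commute with $H$. Passing to subsequences, we may thus assume that all $N_k$ equal $N$, where $N=1$ or $N=\infty$.

The first term of the kernel defines an anti-self-adjoint operator $\Pi_NH+K$ on $\cH_N$. Here $K=0$ for $N=\infty$, and $K$ has a bounded kernel for $N=1$. In both cases $K$ is compact. The second term defines a self-adjoint operator $X$. The formulas
\[
\frac1s=\int_0^1t^{s}\,\frac{\mathrm{d}t}t,\qquad
\frac\pi{\sin(\pi s/2)}=\int_0^\infty t^{s/2}\,\frac{\mathrm{d}t}{t(1+t)},
\]
with $s=\eta+\zeta$, show that $X\ge0$. Together with the uniqueness theorem for the Laplace transform, they show that $X$ is injective.

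The hypothesis says that $(u_k|Xu_k)\to0$. Hence $Xu_k\to0$, so $u_k\to0$ weakly and $Ku_k\to0$. Thus $\Gamma_Nu_k-\Pi_NHu_k\to0$. Since $\|\Gamma_Nu_k\|=\|Hu_k\|$, we also get $(1-\Pi_N)Hu_k\to0$.
\end{proof}

\section{Evolutions associated with a bounded potential}

Throughout this section $V$ is an arbitrary real function in $L^\infty(\RR)$. We construct the even and odd evolutions and use them to define the scattering operator.

\subsection{Solutions and the charge}

\begin{definition}
A \emph{solution} on an interval $J\subset I$ is a function $w\in L^2(J\times\RR)$ that satisfies \eqref{wigner} in the sense of distributions. Unless stated otherwise, $J=I$.
\end{definition}

A solution satisfies $v\partial_xw\in L^2$. Hence $w(\cdot,v)$ is absolutely continuous for almost every $v$. This defines the measurable function $w(x)=w(x,\cdot)$ for every $x$, and in particular the inflow and the outflow.

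\begin{proposition}\label{prop:charge}
If $w,\tilde w$ are solutions on $[y,x]$, then
\begin{equation}\label{charge}
\int v\Bigl(\overline{\tilde w(x,v)}\,w(x,v)-\overline{\tilde w(y,v)}\,w(y,v)\Bigr)\dif v=0,
\end{equation}
and the integral converges absolutely. In particular, if the inflow $f$ of a solution lies in $\cK^2$, then so does its outflow $g$, and $\|g\|_{\cK^2}=\|f\|_{\cK^2}$.
\end{proposition}
\begin{proof}
The function $v\partial_x(\overline{\tilde w}w)=-\overline{\Theta\tilde w}\,w-\overline{\tilde w}\,\Theta w$ is integrable on $[y,x]\times\RR$. Its integral over $v$ vanishes, since $\Theta^*=-\Theta$. Fubini's theorem gives \eqref{charge}. For $\tilde w=w$ and $[y,x]=I$, the integrand equals $v(|g_1|^2-|f_0|^2)$ at $v>0$ and $v(|g_0|^2-|f_1|^2)$ at $-v$.
\end{proof}

\subsection{The even and odd evolutions}

We write
\begin{equation}\label{parity}
w(x,\pm v)=\sC a(x)(v)\pm\sS b(x)(v),\qquad v>0 .
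\end{equation}
Then $\rho=a+\im b$, where $a$ is extended to an even and $b$ to an odd function of $\eta$. Since $q$ is odd in $\eta$, the function $\rho$ solves \eqref{KG} if and only if both $a$ and $b$ do. A prime will always denote the derivative in $\eta$. For $\eta>0$ set
\[
\bigl(A(x)a\bigr)(\eta):=-\int_\eta^\infty q(x,\zeta)a(\zeta)\dif\zeta,\qquad
\bigl(B(x)b\bigr)(\eta):=\int_0^\eta q(x,\zeta)b(\zeta)\dif\zeta .
\]

Let $N$ be finite. The map $x\mapsto\Pi_Nq(x,\cdot)\in\cH_N$ is continuous. Hence $A(x)$ and $\Pi_NB(x)=\Pi_NB(x)\Pi_N$ are norm continuous families of compact operators on $\cH_N$. The family $A(x)$ is also norm continuous on $\cD\cap\cH_N$ with the $H^1$ norm. Thus the Dyson series solve the equations
\[
\partial_xU(x,y)=A(x)U(x,y),\qquad \partial_xW(x,y)=B(x)W(x,y),\qquad U(y,y)=W(y,y)=1,
\]
for all $x,y\in I$. The \emph{even evolution} $U(x,y)$ is a bijection of $\cH_{\rm c}$, of $\cD$, and of each $\cH_N$ with finite $N$. The \emph{odd evolution} $W(x,y)$ is a bijection of $L^2_{\rm loc}([0,\infty[)$. We abbreviate
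\[
U:=U(\ell,0),\qquad W:=W(0,\ell).
\]
Directly from the definition,
\begin{equation}\label{smooth}
(Ua-a)'=\int_0^\ell q(x,\cdot)\,U(x,0)a\dif x,\qquad a\in\cH_{\rm c}.
\end{equation}

\begin{proposition}\label{prop:evol}
The even extension of $x\mapsto U(x,y)a$ and the odd extension of $x\mapsto W(x,y)b$ solve \eqref{KG}. Moreover,
\begin{equation}\label{dual}
\bigl(a'\,\big|\,W(y,x)b\bigr)=\bigl((U(x,y)a)'\,\big|\,b\bigr),\qquad a\in\cD,\quad b\in L^2_{\rm loc}([0,\infty[).
\end{equation}
\end{proposition}
\begin{proof}
For $\eta>0$ the equation holds because $(Aa)'=qa$ and $(Bb)'=qb$. Both $Aa$ and $Bb$ are absolutely continuous up to $\eta=0$, and $Bb$ vanishes there. So no delta function arises at $\eta=0$. If $a$ and $b$ evolve by $U$ and $W$, respectively, then
\[
\partial_x(a'|b)=(qa|b)+(a'|Bb)=(qa|b)-(a|qb)=0,
\]
which gives \eqref{dual}.
\end{proof}

\subsection{The scattering operator}\label{sub:scat}

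We regard pairs $(f,g)$ of inflows and outflows as elements of the Krein space with $\cZ^{(\pm)}=\cK^2$. Its form $Q$ is the charge at $x=0$ minus the charge at $x=\ell$. Even solutions have $g=f$, and odd solutions have $g=-f$.

Let $\cE$ be the closure in $\cK^2$ of $\{(\sC a,\sC Ua)\mid a\in\cD\}$, and let $P$ be the orthogonal projection onto $\cE$. Set
\[
\cL:=\{(\varepsilon+\omega,\varepsilon-\omega)\mid\varepsilon\in\cE,\ \omega\in\cE^\perp\}.
\]
In the variables $\varepsilon,\omega$ the form $Q$ equals $2(\varepsilon|\tilde\omega)_{\cK^2}+2(\omega|\tilde\varepsilon)_{\cK^2}$. Hence $\cL=\cL^{\perp Q}$, and Prop.~\ref{prop:krein} applies.

\begin{definition}
The \emph{scattering operator} is the unitary operator $\Sigma$ on $\cK^2$ whose graph is $\cL$. Explicitly, $\Sigma=2P-1$.
\end{definition}

\begin{proposition}\label{prop:consistent}
Suppose that $U(x,0)$, $x\in I$, extend to uniformly bounded operators on $\cH$. Let $w$ be a solution with the inflow $f\in\cK^2$, whose even part is given by $a(x)=U(x,0)a_0$ with $a_0\in\cH$. Then its outflow is $g=\Sigma f$.
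\end{proposition}
\begin{proof}
By Prop.~\ref{prop:charge}, $g\in\cK^2$. Applying \eqref{charge} to $w$ and the even solutions starting in $\cD$, we obtain $\frac12(f-g)\in\cE^\perp$.

Next, $\frac12(f+g)=(\sC a_0,\sC Ua_0)$. Choose $a_k\in\cD$ with $\sC a_k\to\sC a_0$ in $\cH\cap\cK$. By \eqref{smooth}, $U-1$ is bounded from $\cH$ to $H^1(\RR_+)$. Hence $\sC Ua_k\to\sC Ua_0$ in $\cK$, and $\frac12(f+g)\in\cE$.
\end{proof}

\section{Potentials with a non-zero bias}

We now turn to solutions inside the slab. We first bound each of the two evolutions in one direction. Then we compare them with a model in which $q$ is constant for $\eta>0$.

\subsection{Basic assumption}

\begin{assumption}\label{ass}
$V\in L^\infty(\RR)$ is real, and there exist $V_\pm\in\RR$ such that
\[
\int_{\pm y>0}(1+|y|)\,|V(y)-V_\pm|^2\dif y<\infty .
\]
\end{assumption}

Under this assumption
\[
q(x,\eta)=\mu+p(x,\eta),\quad\eta>0,\qquad\text{where}\quad p\in\cP:=C\bigl(I,L^2(\RR_+,(1+\eta)\dif\eta)\bigr)
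\]
and $\mu=V_+-V_-$. The definitions of $U(x,y)$, $W(x,y)$ and the identity \eqref{dual} make sense for every real $p\in\cP$, whether or not it comes from a potential. In particular, they make sense for $p=0$.

The reflection $(x,v)\mapsto(\ell-x,-v)$ replaces $V(y)$ by $V(\ell-y)$ and exchanges the two components of $f$, $g$ and $\cE$. It changes the sign of $\mu$. Therefore, in all proofs concerning a non-zero bias we may suppose that $\mu>0$.

\subsection{One-sided estimates}

In this subsection $\mu>0$ is fixed and $0\le y\le x\le\ell$. The constants $C$ are uniform in $x,y$ and for $p$ in bounded subsets of $\cP$.

\begin{proposition}\label{prop:energy}
Let $a\in\cD$ and $a(x):=U(x,y)a$. Then
\begin{equation}\label{energy}
\|a(x)\|\le C\|a\|,\qquad \|a'(x)\|^2+\int_y^x|a(z,0)|^2\dif z\le C\|a'\|^2 .
\end{equation}
Consequently, $U(x,y)$ and $W(y,x)$ define uniformly bounded operators on $\cH$.
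\end{proposition}
\begin{proof}
Write $A(x)=A_0+A_p(x)$ according to $q=\mu+p$. We have
\begin{equation}\label{HS}
2\Re(a|A_0a)=-\mu\Bigl|\int_0^\infty a\dif\eta\Bigr|^2\le0,\qquad
\|A_p(x)\|_{\rm HS}^2=\int_0^\infty\eta\,|p(x,\eta)|^2\dif\eta ,
\end{equation}
where HS denotes the Hilbert--Schmidt norm. This gives the first estimate. Next,
\[
\partial_x\|a'(x)\|^2=2\Re\bigl(a'(x)\big|qa(x)\bigr)=-\mu|a(x,0)|^2+2\Re\bigl(a'(x)\big|pa(x)\bigr).
\]
From $|a(x,\eta)|\le|a(x,0)|+\sqrt\eta\,\|a'(x)\|$ we get $\|pa(x)\|\le\|p\|_\cP\bigl(|a(x,0)|+\|a'(x)\|\bigr)$. Since $\mu>0$, it follows that
\[
\partial_x\|a'(x)\|^2\le-\tfrac\mu2|a(x,0)|^2+C\|a'(x)\|^2 .
\]
Gronwall's lemma gives the second estimate.

Thus $U(x,y)$ and $\tilde U(x,y):a'\mapsto(U(x,y)a)'$ extend to bounded operators on $\cH$. By \eqref{dual}, $W(y,x)=\tilde U(x,y)^*$ on $\cH$.
\end{proof}

\begin{proposition}\label{prop:compact}
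Let $U^\flat(x,y),W^\flat(y,x)$ be the evolutions associated with the same $\mu$ and with $p^\flat\in\cP$. Then
\[
\|U(x,y)-U^\flat(x,y)\|_{\rm HS}+\|W(y,x)-W^\flat(y,x)\|_{\rm HS}\le C\|p-p^\flat\|_\cP .
\]
\end{proposition}
\begin{proof}
Let $r:=p-p^\flat$, $a\in\cD$ and $a(z):=U(z,y)a$. By Duhamel's formula,
\[
\bigl(U(x,y)-U^\flat(x,y)\bigr)a=\int_y^xU^\flat(x,z)A_r(z)a(z)\dif z .
\]
Together with \eqref{HS}, this gives the estimate for the even evolution. Differentiating in $\eta$, we obtain
\[
\bigl(\tilde U(x,y)-\tilde U^\flat(x,y)\bigr)a'
=\int_y^xa(z,0)\,\tilde U^\flat(x,z)r(z,\cdot)\dif z+\int_y^x\tilde U^\flat(x,z)R(z)\tilde U(z,y)a'\dif z,
\]
where $R(z)u(\eta):=r(z,\eta)\int_0^\eta u(\zeta)\dif\zeta$. We have $\|R(z)\|_{\rm HS}\le\|r\|_\cP$, which controls the second term.

The first term is a composition of two maps. The map $a'\mapsto a(\cdot,0)\in L^2([y,x])$ is bounded by \eqref{energy}. It is followed by the integration against an $\cH$-valued function of $z$ whose norm is at most $C\|r\|_\cP$. The latter map has Hilbert--Schmidt norm at most $C\|r\|_\cP$. Taking adjoints, we get the estimate for the odd evolution.
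\end{proof}

\subsection{The model problem}

Let $M$ denote the operator $U$ for $p=0$ and $\mu>0$. It preserves each $\cH_N$.

\begin{proposition}\label{prop:inner}
For $p=0$ we have $W=M^*$. This operator is the restriction to $\cH$ of a unitary Fourier multiplier $m$ on $L^2(\RR)$. In particular, $M^*$ is an isometry.
\end{proposition}
\begin{proof}
On $\cD$ the operator $A_0$ commutes with differentiation. Hence $\tilde U(\ell,0)=M$ and $W=M^*$. On the other hand, $W$ is the exponential series of $-\mu\ell\int_0^\eta$. Term by term, it multiplies the Laplace transform of $b\in\cH$ by $\e^{-\mu\ell/z}$, where $\Re z>0$. This function has modulus one on the imaginary axis. Since $Wb\in\cH$, we can pass to boundary values.
\end{proof}

The next estimate is the central step of the proof. We include finite $N$ for use in Sect.~\ref{sec:disc}.

\begin{proposition}\label{prop:model}
There exists $c>0$ such that
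\[
\|(\Gamma_N+\Pi_NM^*\Gamma_NM)a\|\ge c\|a\|,\qquad 0<N\le\infty,\quad a\in\cH_N .
\]
The operator $\Gamma+M^*\Gamma M$ is invertible on $\cH$.
\end{proposition}
\begin{proof}
Suppose that the estimate fails. Then there exist $N_k$ and unit vectors $a_k\in\cH_{N_k}$ such that, with $u_k:=Ma_k\in\cH_{N_k}$,
\begin{equation}\label{approx}
\Gamma_{N_k}a_k+\Pi_{N_k}M^*\Gamma_{N_k}u_k\to0 .
\end{equation}
The first term has norm one. The second has norm at most $\|u_k\|\le1$. Hence $\|u_k\|\to1$, and
\[
\|a_k-mu_k\|^2=\|a_k-M^*Ma_k\|^2=1-\|u_k\|^2\to0 .
\]
The scalar product of \eqref{approx} with $a_k$ gives
\[
\Re(a_k|\Gamma_{N_k}a_k)+\Re(u_k|\Gamma_{N_k}u_k)\to0 .
\]
Both terms are non-negative, so Prop.~\ref{prop:hilbert} applies to $a_k$ and to $u_k$. Since $m$ commutes with $H$, we have in $L^2(\RR)$
\[
M^*\Gamma_{N_k}u_k=mHu_k+o(1)=Hmu_k+o(1)=Ha_k+o(1)=\Gamma_{N_k}a_k+o(1).
\]
Now \eqref{approx} says that $2\Gamma_{N_k}a_k\to0$, which is a contradiction.

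Finally, $\Gamma+tM^*\Gamma M$ is invertible for $0\le t<1$ by the Neumann series. A norm limit of invertible operators is invertible if it is bounded below.
\end{proof}

\subsection{Well-posedness}

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{ass} holds and $V_+\neq V_-$. Then for every $f\in\cH^2$ there exists a unique solution $w$ with the inflow $f$. It has the following properties.
\begin{enumerate}
\item $\sup_{x\in I}\|w(x)\|\le C\|f\|$. For a fixed bias, the operator $\cH^2\ni f\mapsto w\in L^\infty(I,L^2(\RR))$ is a locally Lipschitz function of $p\in\cP$.
\item If $f\in\cK^2$, then the outflow equals $\Sigma f$.
\item If $vf\in\cH^2$, then $\sup_{x\in I}\|vw(x)\|\le C(\|f\|+\|vf\|)$. In particular, the density $n(x):=\int w(x,v)\dif v$ is well defined and bounded.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mu>0$. For $a_0,b_1\in\cH$ set
\begin{equation}\label{ansatz}
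a(x):=U(x,0)a_0,\qquad b(x):=W(x,\ell)b_1,
\end{equation}
and define $w$ by \eqref{parity}. By Props.~\ref{prop:evol} and~\ref{prop:energy}, and the density of $\cH_{\rm c}$, this is a solution. Both $a$ and $b$ are bounded and weakly continuous with values in $\cH$. Therefore \eqref{parity} gives the trace $w(x)$ for every $x$. The inflow conditions read
\[
\sC a_0+\sS Wb_1=f_0,\qquad \sC Ua_0-\sS b_1=f_1 .
\]
With $G:=\Gamma+W\Gamma U$, they are equivalent to
\begin{equation}\label{system}
Ga_0=\sS f_0+W\sS f_1,\qquad b_1=\Gamma Ua_0-\sS f_1 .
\end{equation}

By Props.~\ref{prop:compact} and~\ref{prop:inner}, the operators $U-M$ and $W-M^*$ are compact. By Prop.~\ref{prop:model}, $G$ is therefore Fredholm of index zero. If $Ga_0=0$, then \eqref{ansatz} with $b_1=\Gamma Ua_0$ gives a solution with zero inflow. By Prop.~\ref{prop:charge} its outflow vanishes too. Hence $w(0)=0$ and $a_0=0$. Thus $G$ is invertible. This proves existence and, by Props.~\ref{prop:energy} and~\ref{prop:compact}, also (1).

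To prove uniqueness, let $w$ be any solution with zero inflow. Again $w(0)=0$. Fix $x>0$ such that $w(x)\in L^2(\RR)$. By \eqref{charge},
\[
\int v\,\overline{\tilde w(x,v)}\,w(x,v)\dif v=0
\]
for every solution $\tilde w$ on $[0,x]$. We can take for $\tilde w$ the even solution given by $y\mapsto U(y,x)a$ with $a\in\cD$. We can also take the odd solution given by $y\mapsto W(y,x)b$ with $b\in C_{\rm c}^\infty(]0,\infty[)$. By \eqref{deriv}, the odd part of $w(x)$ is orthogonal to all $\sS a'$, and its even part is orthogonal to all $\sC b'$. Both families are dense in $\cH$. Hence $w(x)=0$ for almost every $x$.

Statement (2) follows from Prop.~\ref{prop:consistent}. Statement (3) follows from
\begin{equation}\label{mild}
vw(x,v)=vf_0(v)-\int_0^x(\Theta w)(y,v)\dif y,\qquad v>0,
\end{equation}
and the analogous formula for $v<0$, in which we integrate from $\ell$.
\end{proof}

\section{Potentials with zero bias}

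For $\mu=0$ the boundary term that led to the second estimate in \eqref{energy} is absent. An odd solution of \eqref{KG} then typically acquires a non-zero limit as $\eta\to\infty$. This corresponds to a singularity $1/v$ of $w$. We show that it cannot be avoided.

\begin{theorem}\label{thm:zero}
Suppose that Assumption~\ref{ass} holds, $V_+=V_-$, and $V$ is not constant.
\begin{enumerate}
\item For every $f\in\cH^2$ there is at most one solution. If it exists and $f\in\cK^2$, then its outflow is $\Sigma f$.
\item The inflows $f\in\cH^2$ that admit a solution form a proper closed subspace. In particular, there are non-negative $f_0,f_1\in C_{\rm c}^\infty(]0,\infty[)$ that admit no solution.
\item If $V-V_+$ has compact support, then this subspace has infinite codimension.
\end{enumerate}
\end{theorem}
\begin{proof}
Now $q=p$ for $\eta>0$. By \eqref{HS}, $A(x)$ is a norm continuous family of compact operators on $\cH$. Hence $U(x,y)$ is invertible on $\cH$, and $U(x,y)-1$ is compact.

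We first describe all solutions. Let $w$ be a solution, and let $u$ be either of the functions $a,b$ in \eqref{parity}. Then $\partial_\eta(\partial_xu-Au)=0$ for $\eta>0$. If we integrate $\partial_xu-Au$ against a test function of $x$, we obtain a constant function of $\eta$ that lies in $\cH$. It must vanish. Therefore
\[
a(x)=U(x,0)a_0,\qquad b(x)=U(x,0)b_0,\qquad a_0,b_0\in\cH .
\]
Conversely, the even extension of such an $a$ always solves \eqref{KG}. The odd extension of such a $b$ solves \eqref{KG} if and only if $A(x)b(x)$ vanishes at $\eta=0$. This means that $b_0$ belongs to the closed subspace
\[
\cB:=\bigl\{b_0\in\cH\ \big|\ \bigl(q(x,\cdot)\,\big|\,U(x,0)b_0\bigr)=0\text{ for all }x\in I\bigr\}.
\]
Thus solutions are parametrized by $\cH\oplus\cB$, and their inflow is
\[
F(a_0,b_0):=(\sC a_0+\sS b_0,\ \sC Ua_0-\sS Ub_0).
\]

(1): By Prop.~\ref{prop:charge}, zero inflow implies $a_0=b_0=0$. Thus $F$ is injective on $\cH\oplus\cB$. The statement about the outflow is Prop.~\ref{prop:consistent}.

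(2): Replacing $U$ by $1$ turns $F$ into an isomorphism of $\cH^2$. Hence $F$ is Fredholm of index zero on $\cH^2$. It follows that $F(\cH\oplus\cB)$ is closed, and that its codimension equals that of $\cB$ in $\cH$.

If $\cB=\cH$, then $q(x,\cdot)=0$ for all $x\in I$. So $V$ is invariant under the reflection in every point of $I$, hence under all small translations, and it is constant. This proves that the subspace is proper. Non-negative test functions span a dense subspace, so they cannot all belong to it.

(3): Let $[y_-,y_+]$ be the convex hull of the essential support of $V-V_+$. For $x\neq\frac12(y_-+y_+)$, the essential support of $q(x,\cdot)$ has the supremum
\[
\eta(x)=2\max(y_+-x,\ x-y_-).
\]
Fix a finite $N$ larger than all $\eta(x)$, $x\in I$, and let $W_N(x):=\Pi_NW(x,0)$ act on $\cH_N$. If $b_0\in\cB$, then $A(x)b(x)=B(x)b(x)$, so that $b(x)=W(x,0)b_0$. Hence $\cB$ is orthogonal to all the vectors $W_N(x)^*q(x,\cdot)$.

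For every $s<N$, the operator $W_N(x)$ and its inverse preserve the space of functions vanishing on $]0,s[$. Therefore $W_N(x)^*$ maps $\cH_s$ onto itself, and does not change the supremum of a support. Since $\eta(x)$ takes infinitely many values, the vectors $W_N(x)^*q(x,\cdot)$ span a space of infinite dimension.
\end{proof}

\section{Discrete velocities}\label{sec:disc}

In this section we study the limit $h\to0$ of the discrete-velocity model \cite{F2,ALZ}. The useful observation is that discretization leaves the even and odd evolutions unchanged. It only replaces $\Gamma$ by $\Gamma_N$.

\subsection{The discrete model}

Let $w^h(x,\cdot)\in L^2(\RR)$ be a step function with the values $w_j(x)$, $j\in\mathbb{Z}$. Set
\[
\rho^h(x,\eta):=(2\pi)^{-1/2}h\sum_jw_j(x)\e^{\im v_j\eta},\qquad|\eta|<N .
\]
Let $\Theta_h(x)$ multiply $\rho^h$ by $\im q(x,\cdot)$ on $]-N,N[$. The \emph{discrete model} is the system
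\begin{equation}\label{discrete}
v_j\partial_xw_j+(\Theta_h(x)w^h)_j=0,\qquad j\in\mathbb{Z},
\end{equation}
with a pair of step functions $f^h\in\cH^2$ as the inflow. Prop.~\ref{prop:charge} holds for it with the same proof.

Multiplication by $v_j$ corresponds to $-\im\partial_\eta$ on $]-N,N[$ with antiperiodic boundary conditions. An odd function is always antiperiodic. An even function is antiperiodic if and only if it vanishes at $N$. Hence, if we write $w^h(x,\pm v)=\sC_h^*a(x)\pm\sS_h^*b(x)$ with $a(x),b(x)\in\cH_N$, then \eqref{discrete} becomes
\[
\partial_xa=A(x)a,\qquad \partial_xb=\Pi_NB(x)b .
\]
Thus $a(x)=U(x,0)a_0^h$ and $b(x)=\Pi_NW(x,\ell)b_1^h$. With $G_h:=\Gamma_N+\Pi_NW\Gamma_NU$, the inflow conditions are
\begin{equation}\label{system-h}
G_ha_0^h=\sS_hf_0^h+\Pi_NW\sS_hf_1^h,\qquad b_1^h=\Gamma_NUa_0^h-\sS_hf_1^h .
\end{equation}
On $\cH_N$ the operator $G_h-2\Gamma_N$ is compact, and $G_h$ is injective by charge conservation. We recover the unique solvability of the discrete model proved in \cite{ALZ}.

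\subsection{Convergence of the outflow}

\begin{theorem}\label{thm:outflow}
Let $V\in L^\infty(\RR)$ be real. If $f^h\to f$ in $\cK^2$, then the outflows $g^h$ of the discrete model converge to $\Sigma f$ in $\cK^2$.
\end{theorem}
\begin{proof}
Let $\cE_h$ consist of the pairs $(u,\sC_h^*U\sC_hu)$, where $u\in\cK$ is a step function. By \eqref{smooth} and \eqref{star}, this is the graph of a bounded operator, so it is closed in $\cK^2$. Let $P_h$ be the orthogonal projection onto $\cE_h$. The inflow of the even part of $w^h$ is $\frac12(f^h+g^h)\in\cE_h$. By charge conservation, $\frac12(f^h-g^h)\in\cE_h^\perp$. Hence $g^h=(2P_h-1)f^h$. It remains to show that $P_h\to P$ strongly.

The operator $\sC\sC_h$, applied to both components, maps $\cE_h$ into $\cE$. This is clear if $u$ has finitely many non-zero steps, and it follows in general by continuity. By Prop.~\ref{prop:disc}~(3), every weak limit point $\varepsilon$ of $P_hf$ therefore lies in $\cE$.

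Let $a\in\cD$. For small $h$ the pair $(\sC_h^*a,\sC_h^*Ua)$ lies in $\cE_h$, so it is orthogonal to $f-P_hf$. By Prop.~\ref{prop:disc}~(2), it converges to $(\sC a,\sC Ua)$. Hence $f-\varepsilon\in\cE^\perp$, that is, $\varepsilon=Pf$. Thus $P_h\to P$ weakly. For orthogonal projections this implies strong convergence.
\end{proof}

\subsection{Convergence of the solutions}

\begin{theorem}\label{thm:conv}
Suppose that Assumption~\ref{ass} holds and $f^h\to f$ in $\cH^2$.
\begin{enumerate}
\item Let $V_+\neq V_-$, and let $w$ be the solution with the inflow $f$. Then $\sup_x\|w^h(x)\|$ stays bounded as $h\to0$, and $w^h(x)\to w(x)$ in $L^2(\RR)$ for every $x\in I$. If $vf^h$ is bounded in $\cH^2$, then the densities converge at every $x$.
\item Let $V_+=V_-$, and suppose that $f$ admits no solution. Then $\|w^h\|_{L^2(I\times\RR)}\to\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1): Let $\mu>0$. By Prop.~\ref{prop:disc}~(1), $G_h\Pi_N\to G$ and $(G_h\Pi_N)^*\to G^*$ strongly. We claim that $\|G_h^{-1}\|$ stays bounded as $h\to0$.

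Otherwise, along a sequence $h\to0$, there are unit vectors $a^h\in\cH_N$ with $G_ha^h\to0$. Every weak limit point of $a^h$ is annihilated by $G$. Hence $a^h\to0$ weakly, and so does $\Gamma_NMa^h$. Since $U-M$ and $W-M^*$ are compact,
\[
(\Gamma_N+\Pi_NM^*\Gamma_NM)a^h\to0 .
\]
This contradicts Prop.~\ref{prop:model}, and the claim follows.

Comparing \eqref{system} with \eqref{system-h}, we see that $G_h(a_0^h-\Pi_Na_0)\to0$. Hence $a_0^h\to a_0$ and $b_1^h\to b_1$. Props.~\ref{prop:disc}~(1) and~\ref{prop:energy} now give the bound and the convergence of $w^h(x)$. If $vf^h$ is bounded, then so is $vw^h(x)$, by the discrete version of \eqref{mild}. In that case $w^h(x)\to w(x)$ also in $L^1(\RR)$.

(2): Otherwise a sequence $w^h$ converges weakly to some $w\in L^2(I\times\RR)$. Extend $\Theta_h(x)$ by zero on the orthogonal complement of the step functions. By Prop.~\ref{prop:disc}~(1), these anti-self-adjoint and uniformly bounded operators converge strongly to $\Theta(x)$. Hence $\Theta_hw^h\to\Theta w$ weakly. Passing to the limit in the discrete versions of \eqref{mild} and of its analog for $v<0$, we find that $w$ is a solution with the inflow $f$.
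\end{proof}

\section{Applications to quantum transport}\label{sec:app}

We end with two consequences for the models in which the stationary problem arises.

\subsection{The time-dependent equation}

Consider the equation $\partial_tw+v\partial_xw+\Theta w=0$ with an initial value in $L^2(I\times\RR)$ and a time-independent inflow $f\in\cH^2$. Let $w^f$ be the $x$-independent function with the inflow $f$. Let $\Lambda:=v\partial_x+\Theta$ act on the functions $u\in L^2(I\times\RR)$ with $v\partial_xu\in L^2$ and zero inflow. The operator $-\Lambda$ generates a contraction semigroup, because it is a bounded anti-self-adjoint perturbation of the generator of free streaming. As usual, we set $w(t):=w^f+u(t)$, where $u$ is the mild solution of
\[
\partial_tu+\Lambda u=-\Theta w^f .
\]

\begin{corollary}
Suppose that Assumption~\ref{ass} holds. If $V_+\neq V_-$, then $w(t)$ is bounded in $L^2(I\times\RR)$, and $T^{-1}\int_0^Tw(t)\dif t$ converges in norm to the stationary solution as $T\to\infty$. If $V_+=V_-$ and $f$ admits no stationary solution, then $w(t)$ is unbounded for every initial value.
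\end{corollary}
\begin{proof}
If $w_\infty$ is a stationary solution, then $w(t)-w_\infty=\e^{-t\Lambda}(w(0)-w_\infty)$. By uniqueness, $\Lambda$ is injective. The first claim thus follows from the mean ergodic theorem.

Conversely, let $u$ be bounded. Its time averages $u_T$ satisfy
\[
\Lambda u_T=-\Theta w^f-T^{-1}\bigl(u(T)-u(0)\bigr).
\]
The graph of $\Lambda$ is weakly closed. Adding $w^f$ to a weak limit point of $u_T$, we obtain a stationary solution.
\end{proof}

\subsection{The Wigner--Poisson system}

In the self-consistent model the potential is determined by the density $n$ and a real doping profile $D\in L^\infty(I)$:
\begin{equation}\label{poisson}
-\partial_x^2V=n-D\ \text{ on }I,\qquad V(y)=V_-\ \text{ for }y\le0,\qquad V(y)=V_+\ \text{ for }y\ge\ell ,
\end{equation}
with $V$ continuous. Let $V^0$ be the solution of \eqref{poisson} for $n=0$.

\begin{corollary}
For every $D$ and all $V_+\neq V_-$ there exist $r,\delta>0$ with the following property. If $f$ is real and $\|f\|+\|vf\|\le\delta$, then the system \eqref{wigner}, \eqref{poisson} has exactly one solution $(w,V)$ with the inflow $f$ and $\|V-V^0\|_\infty\le r$.
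\end{corollary}
\begin{proof}
Consider the real continuous potentials that agree with $V^0$ outside $I$ and satisfy $\|V-V^0\|_\infty\le r$. For them $p$ vanishes for $\eta>2\ell$. Hence both $p\in\cP$ and $\Theta$ are Lipschitz functions of $V$. Let $n[V]$ be the density given by Thm.~\ref{thm:main}. It is real, by uniqueness.

For small $r$, Thm.~\ref{thm:main}~(1) and \eqref{mild} show that both the size and the Lipschitz constant of $V\mapsto n[V]\in L^\infty(I)$ are at most $C\delta$. Solving \eqref{poisson} with $n=n[V]$ therefore defines, for small $\delta$, a contraction of our set of potentials into itself.
\end{proof}

\end{document}
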